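\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage[hypertexnames=false,colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lam}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\title{Simple Optimal Distance Labeling for Permutation Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vertices of a permutation graph are segments joining two parallel lines, and its edges are the pairs of segments that cross.
A distance labeling scheme gives each vertex a bitstring, so that the distance between two vertices is determined by their two bitstrings.

Gawrychowski and Janczewski [ICALP 2025] proved that permutation graphs on $n$ vertices have such labels of
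$3\log n+\Oh(\log\log n)$ bits, matching a lower bound of Bazzaro and Gavoille [Discret.\ Math.\ 309(11)] up to the second-order term.
Their proof starts from labels of $7\log n$ bits and shortens them twice, using auxiliary vertices and a detailed case analysis.

We give a short and self-contained proof that works with the endpoints of the segments.
Every endpoint receives one integer, and a single formula in these integers gives all distances in a connected graph.
The labels have at most $3\log n+8$ bits, are constructed in linear time, and are decoded in constant time.
\end{abstract}

\section{Introduction}

Many classes of graphs are defined by intersections of geometric objects, and the geometry often leads to compact representations.
Permutation graphs are a classical example.
We draw $n$ segments, each joining two fixed horizontal lines, and make two segments adjacent when they cross.
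The edges are then the inversions of the permutation that takes the order of the segments on one line to their order on the other.
See Figure~\ref{Fig:Diagram}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=1.4]
\draw (0.5,1)--(6.5,1);
\draw (0.5,0)--(6.5,0);
\foreach \x/\y in {1/2,2/4,3/1,4/6,5/3,6/5} {\draw[thick] (\x,1)--(\y,0);}
\foreach \x in {1,...,6} {\node[above] at (\x,1) {$\x$}; \node[below] at (\x,0) {$\x'$};}
\end{tikzpicture}
\caption{With $v_i$ denoting the segment whose top endpoint is $i$, this permutation graph is the path $v_1,v_3,v_2,v_5,v_4,v_6$.}
\label{Fig:Diagram}
\end{figure}

\paragraph{Distance labelings.}
In an informative labeling scheme~\cite{Peleg05}, the description of a graph is split among its vertices,
and a query about two vertices may read only their two labels.
The size of a scheme is the length of its longest label.
For distance queries in unweighted graphs on $n$ vertices, the best size is $\Theta(n)$ for general graphs
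and $\Theta(\log^2 n)$ for trees, see~\cite{AGHP16,FGNW17}.
Interval graphs need only logarithmic size.
For them, Gavoille and Paul~\cite{GP08} gave a scheme of size $5\log n+\Oh(1)$ and a lower bound of $3\log n-\Oh(\log\log n)$,
and He and Wu~\cite{HW24} reduced the size to $3\log n+\log\log n+\Oh(1)$.

\paragraph{Distance labeling for permutation graphs.}
The first scheme for permutation graphs, due to Katz, Katz, and Peleg~\cite{KKP05}, had size $\Oh(\log^2 n)$.
Bazzaro and Gavoille~\cite{BG09} achieved $9\log n+\Oh(1)$, and showed that no scheme can do better than $3\log n-\Oh(\log\log n)$.
Gawrychowski and Janczewski~\cite{GJ25} then settled the leading constant with a scheme of size $3\log n+\Oh(\log\log n)$,
having a constant-time decoder and a polynomial-time encoder.
To our knowledge, theirs is the only proof of this bound so far.
We give a much shorter one, and obtain their theorem in the following slightly stronger form.

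\begin{theorem}
\label{Th:Main}
Permutation graphs on $n$ vertices admit distance labels of at most $3\log n+8$ bits.
The distance is computed from two labels in constant time, and all labels are computed from the graph in linear time.
\end{theorem}

Our contribution is the proof.
The scheme of~\cite{GJ25} already has size $3\log n+\Oh(1)$ on connected graphs,
and the way we avoid the $\Oh(\log\log n)$ term for disconnected graphs would apply to it as well.

\paragraph{Related works.}
Reading distances off a layer number and a rank in one linear order is a known technique.
Gavoille and Paul~\cite{GP08} use it for proper interval graphs, and~\cite{BG09,GJ25} adapt it to certain extreme vertices of a permutation graph.
Trees of greedy steps, queried through depths and traversal orders, also underlie other distance structures for interval graphs~\cite{CLSS98,HMNWW20,HW24}.
Lemma~\ref{Lem:Phi} below is a version of this technique, and we include its proof.
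For permutation graphs, breadth-first search can be run directly on the segments in $\Oh(n)$ time~\cite{CG09},
and Lemma~\ref{Lem:Ball} is in the same spirit.
Centralised structures with constant query time were given by Sprague~\cite{Sprague07},
who reduces the problem to assigning coordinates in a unit interval graph, and by Tsakalidis, Wild, and Zamaraev~\cite{TWZ23}.
What we add is the observation that the technique applies to all $2n$ endpoints at once, and that it then gives optimal labels directly.

\section{Overview and organisation}

The proof in~\cite{GJ25} represents vertices as points in the plane, and first computes distances between the points on two boundaries of this set.
Any other vertex is described by four extreme neighbours on the boundaries.
Auxiliary points are inserted so that these neighbours also determine adjacency.
Finally, the four ranks of the neighbours are merged into two numbers.
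This last step distinguishes four layouts of layers, and is verified separately for distance one, distance two, and larger distances.

We also end with a layer number and two ranks, but in our proof the two ranks simply belong to the two endpoints of the segment, so nothing has to be merged.
We use no boundaries and no auxiliary vertices, and small distances need no separate treatment.

After the definitions in Section~\ref{Sec:Prelim}, Section~\ref{Sec:4log} makes two steps.
First, we define a monotone map $f$ on the endpoints, called the jump, which crosses to the opposite line and lands as far right as possible.
The distance between two segments is one more than the number of jumps needed for an endpoint of the first to reach or pass an endpoint of the second.
Second, we give every endpoint a new coordinate of size $\Oh(n^2)$,
such that in all comparisons $k$ jumps act as a shift by $kN$, for a fixed $N=\Oh(n)$.
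Storing both coordinates of a segment takes $4\log n+\Oh(1)$ bits.

In Section~\ref{Sec:3log} we note that one jump from either endpoint of a segment reaches or passes its other endpoint.
Hence the two coordinates differ by at most $N$, and $3\log n+\Oh(1)$ bits are enough.

\section{Preliminaries}
\label{Sec:Prelim}

\paragraph{Permutation graphs.}
We identify a vertex $v$ with its segment, which has endpoint $t_v$ on the top line and $b_v$ on the bottom line.
All $2n$ endpoints are distinct.
Given a permutation graph with $n$ vertices and $m$ edges, such a representation can be found in $\Oh(n+m)$ time~\cite{MS99}.

For endpoints $p$ and $q$, we write $p<q$ if they lie \emph{on the same line} and $p$ is to the left of $q$.
As usual, $p\le q$ also allows $p=q$.
A segment $u$ is \emph{left of} $v$, and $v$ is \emph{right of} $u$, if $t_u<t_v$ and $b_u<b_v$.
Two segments \emph{meet} if neither is left of the other, that is, if they are equal or adjacent.
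We write $d(u,v)$ for the distance in the graph, and $B_k(u)=\{v : d(u,v)\le k\}$.
Until Section~\ref{Sec:Disconnected}, the graph is connected.

\paragraph{Labeling schemes.}
The encoder sees the whole graph and outputs a binary string $\ell(v)$ for each vertex $v$.
The decoder sees only $\ell(u)$ and $\ell(v)$, for distinct vertices of one graph, and must output $d(u,v)$, which is $\infty$ if no path joins them.
Logarithms are binary.
Running times refer to the word RAM with words of $\Theta(\log n)$ bits and the usual arithmetic and bitwise operations, where a string comes with its length.
In this model, the most significant set bit of a word can be found in constant time~\cite{FW93}.

\section{Scheme of Size \texorpdfstring{$4\log n$}{4 log n}}
\label{Sec:4log}

We first express distances in terms of jumps, and then replace jumps with arithmetic.

\subsection{Properties of Jumps}

Define the \emph{jump} from a top endpoint $t$, and from a bottom endpoint $b$, by
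\[
f(t)=\max\{b_v : t_v\le t\},\qquad f(b)=\max\{t_v : b_v\le b\}.
\]
The map $f$ exchanges the two lines, and it is monotone: $p\le q$ implies $f(p)\le f(q)$.
We write $f^k$ for its $k$-th iterate, with $f^0$ being the identity.

The \emph{front} of a nonempty set of segments consists of two points: the rightmost top endpoint and the rightmost bottom endpoint of its segments.

\begin{property}
\label{Prop:Front}
Let $B$ be a set of segments inducing a connected subgraph, with front $\{t,b\}$, where $t$ is on the top line.
Let $v$ be a segment that is not left of all segments of $B$.
Then $v$ meets a segment of $B$ if and only if $t_v\le t$ or $b_v\le b$.
\end{property}
\begin{proof}
If $t_v>t$ and $b_v>b$, then $v$ is right of every segment of $B$, so it meets none.
Conversely, suppose that $v$ meets none.
Then each segment of $B$ is either left or right of $v$, and segments on different sides of $v$ do not meet.
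As $B$ is connected, all its segments are on the same side, which by assumption is the left one.
Hence $t_v>t$ and $b_v>b$.
\end{proof}

This shows that the front of a growing ball moves by jumps.

\begin{lemma}
\label{Lem:Ball}
For every vertex $u$ and $k\ge 0$, the front of $B_k(u)$ is $\{f^k(t_u),f^k(b_u)\}$.
\end{lemma}
\begin{proof}
This is clear for $k=0$.
Let $B_k(u)$ have front $\{t,b\}$, with $t$ on the top line.
By induction and the symmetry between the lines, it suffices to show that the rightmost bottom endpoint of $B_{k+1}(u)$ is $f(t)$.
Note that $b\le f(t)$, because the segment ending at $b$ is in $B_k(u)$, so its top endpoint is at most $t$.

Every $v\in B_{k+1}(u)$ meets a segment of $B_k(u)$, so $t_v\le t$ or $b_v\le b$.
Either way, $b_v\le f(t)$.
On the other hand, the segment $w$ with $b_w=f(t)$ has $t_w\le t$, and it is left of no segment of $B_k(u)$, as $b_w\ge b$.
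By Property~\ref{Prop:Front} it meets a segment of $B_k(u)$, so $w\in B_{k+1}(u)$.
\end{proof}

\begin{lemma}
\label{Lem:Jumps}
Let $t_u<t_v$ and $k\ge 0$.
Then $d(u,v)\le k+1$ if and only if $q\le f^k(p)$ for some $p\in\{t_u,b_u\}$ and $q\in\{t_v,b_v\}$.
\end{lemma}
\begin{proof}
We have $d(u,v)\le k+1$ exactly when $v$ meets a segment of $B_k(u)$.
Since $v$ is not left of $u$, we can apply Property~\ref{Prop:Front} to $B_k(u)$, whose front is given by Lemma~\ref{Lem:Ball}.
\end{proof}

\subsection{New coordinates}

It remains to test whether $q\le f^k(p)$ without knowing $f$.

\begin{lemma}
\label{Lem:Phi}
Let $N\ge 2n$ be an integer.
We can assign an integer $\phi(p)\in[0,nN)$ to every endpoint $p$, so that whenever $k\ge 0$ and $q$ lies on the same line as $f^k(p)$,
\[
q\le f^k(p)\iff \phi(q)\le\phi(p)+kN.
\]
\end{lemma}
\begin{proof}
Call the rightmost endpoint of each line a \emph{root}, and note that $f$ swaps the two roots.
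Every ball of radius $n-1$ is the whole graph, so by Lemma~\ref{Lem:Ball}, $f^{n-1}(p)$ is a root for every $p$.
Therefore, making $f(p)$ the parent of each non-root $p$ gives a forest of two trees, in which $p$ has some depth $L(p)\le n-1$.
Let
\[
W(p)=\bigl(f^{L(p)}(p),\ldots,f(p),p\bigr)
\]
be the path from the root to $p$.
Sort these $2n$ sequences lexicographically, with the top root before the bottom root, siblings from left to right, and a prefix before its extensions.
Let $\lam(p)\in[0,2n)$ be the rank of $W(p)$; this is the preorder number of $p$ in the forest. Set
\[
\phi(p)=\bigl(n-1-L(p)\bigr)N+\lam(p).
\]
As all ranks lie in $[0,N)$, the inequality $\phi(q)\le\phi(p)+kN$ is equivalent to
\begin{equation}
\label{Eq:Test}
L(q)>L(p)-k\quad\text{or}\quad\bigl(L(q)=L(p)-k\ \text{ and }\ \lam(q)\le\lam(p)\bigr).
\end{equation}

We need one observation.
If $x\le y$, then $f^j(x)\le f^j(y)$ for all $j$, so $f^j(y)$ is a root whenever $f^j(x)$ is.
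Thus $L(x)\ge L(y)$, and if the depths are equal, then $W(x)$ is at most $W(y)$ in every position.

If $k>L(p)$, then $f^k(p)$ is a root, and both $q\le f^k(p)$ and~\eqref{Eq:Test} hold.
Otherwise let $r=f^k(p)$, so that $L(r)=L(p)-k$ and $W(r)$ is a prefix of $W(p)$.
We apply the observation to $q$ and $r$.
\begin{itemize}
\item Let $q\le r$. Then either $L(q)>L(r)$, or the depths are equal and $\lam(q)\le\lam(r)\le\lam(p)$. So~\eqref{Eq:Test} holds.
\item Let $q>r$. Then either $L(q)<L(r)$, or the depths are equal and $W(q)$ exceeds $W(r)$ at the first position where they differ.
In the latter case $W(q)$ also comes after the extension $W(p)$ of $W(r)$, that is, $\lam(q)>\lam(p)$. So~\eqref{Eq:Test} fails.\qedhere
\end{itemize}
\end{proof}

For endpoints $p$ and $q$, let $\kappa(p,q)$ be the least integer $k\ge 0$ such that $\phi(q)\le\phi(p)+kN$,
where $k$ must be even if $p$ and $q$ lie on the same line, and odd otherwise.

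\begin{lemma}
\label{Lem:Formula}
The values $\phi(t_v)$ are pairwise distinct, and if $\phi(t_u)<\phi(t_v)$, then
\[
d(u,v)=1+\min\bigl\{\kappa(t_u,t_v),\ \kappa(t_u,b_v),\ \kappa(b_u,t_v),\ \kappa(b_u,b_v)\bigr\}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:Phi} with $k=0$, $\phi$ is strictly increasing along each line.
This gives the first claim, and shows that $t_u<t_v$.
The parity condition says precisely that $q$ lies on the same line as $f^k(p)$.
So, by Lemma~\ref{Lem:Phi}, $\kappa(p,q)$ is the least $k\ge0$ with $q\le f^k(p)$.
By Lemma~\ref{Lem:Jumps}, the minimum of the four values is the least $k\ge 0$ with $d(u,v)\le k+1$, which is $d(u,v)-1$.
\end{proof}

Thus, for $N=\Oh(n)$, the pair $\phi(t_v),\phi(b_v)$ is already a distance label of $4\log n+\Oh(1)$ bits.
See Figure~\ref{Fig:Values} for an example.

\begin{figure}[ht]
\[
\begin{array}{c|cccccc|cccccc}
p       & 1  & 2  & 3  & 4  & 5  & 6  & 1' & 2' & 3' & 4' & 5' & 6'\\ \hline
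f(p)    & 2' & 4' & 4' & 6' & 6' & 6' & 3  & 3  & 5  & 5  & 6  & 6\\
L(p)    & 5  & 3  & 3  & 1  & 1  & 0  & 4  & 4  & 2  & 2  & 1  & 0\\
\lam(p) & 11 & 7  & 8  & 3  & 4  & 0  & 9  & 10 & 5  & 6  & 1  & 2\\
\phi(p) & 11 & 39 & 40 & 67 & 68 & 80 & 25 & 26 & 53 & 54 & 65 & 82
\end{array}
\]
\caption{The construction for Figure~\ref{Fig:Diagram}, with $N=16$.
Segments $v_1$ and $v_4$ receive the pairs $(11,26)$ and $(67,82)$.
The four values in Lemma~\ref{Lem:Formula} are $4,5,3,4$, so $d(v_1,v_4)=1+3=4$.}
\label{Fig:Values}
\end{figure}

\section{Final Scheme of Size \texorpdfstring{$3\log n$}{3 log n}}
\label{Sec:3log}

We save another $\log n$ bits because the two coordinates of a segment are close to each other.

\begin{property}
\label{Prop:Close}
For every vertex $v$, we have $|\phi(b_v)-\phi(t_v)|\le N$.
\end{property}
\begin{proof}
By the definition of $f$, we have $b_v\le f(t_v)$ and $t_v\le f(b_v)$. Apply Lemma~\ref{Lem:Phi} with $k=1$.
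\end{proof}

Let $h=\lceil\log n\rceil$ and $N=2^{h+1}$. The label $\ell(v)$ has two parts:
\begin{enumerate}
\item the number $\phi(t_v)\in[0,nN)$, written on $2h+1$ bits;
\item the number $\phi(b_v)-\phi(t_v)+N\in[0,2N]$, written on $h+3$ bits.
\end{enumerate}
Its length is $3\lceil\log n\rceil+4$. The encoder and the decoder are summarised in Algorithm~\ref{Alg:Scheme}.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{Encode}{segments of a connected permutation graph}
  \State Compute $f$ by scanning each line from left to right, keeping a running maximum
  \State In the same order, append each non-root $p$ to the list of children of $f(p)$
  \State Compute $L$, $\lam$ and $\phi$ by a depth-first traversal of the forest
  \State Output $\ell(v)=\bigl(\phi(t_v),\ \phi(b_v)-\phi(t_v)+N\bigr)$ for every $v$
\EndFunction
\Statex
\Function{Decode}{$\ell(u),\ell(v)$}
  \State Obtain $h$ and $N$ from the length of $\ell(u)$
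  \State Recover $\phi(t_u),\phi(b_u),\phi(t_v),\phi(b_v)$, and swap $u$ with $v$ if $\phi(t_u)>\phi(t_v)$
  \State \Return $1+\min\{\kappa(t_u,t_v),\kappa(t_u,b_v),\kappa(b_u,t_v),\kappa(b_u,b_v)\}$
\EndFunction
\end{algorithmic}
\caption{The scheme for connected graphs.}
\label{Alg:Scheme}
\end{algorithm}

Given the segments, the encoder takes $\Oh(n)$ time.
The decoder is correct by Lemma~\ref{Lem:Formula}.
It takes constant time, since $\kappa(p,q)$ is $\max\{0,\lceil(\phi(q)-\phi(p))/N\rceil\}$, increased by one if its parity is wrong.

\subsection{Disconnected graphs}
\label{Sec:Disconnected}

As in~\cite{GJ25}, number the components $C_1,C_2,\ldots$ from the largest to the smallest, so that $|C_i|\le n/i$, and label each of them separately.
In front of every label in $C_i$ we write the Elias code of $i$~\cite{Elias75}, that is, $\lfloor\log i\rfloor$ zeros followed by $i$ in binary.
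The total length is
\[
2\lfloor\log i\rfloor+1+3\lceil\log|C_i|\rceil+4\ \le\ 2\log i+3\log(n/i)+8\ \le\ 3\log n+8.
\]
The decoder locates the first set bit of each label, which tells it where the code of $i$ ends.
It returns $\infty$ if the two component numbers differ, and otherwise runs \textsc{Decode} on the remaining bits.

The encoder still takes $\Oh(n)$ time given the segments.
As in the proof of Property~\ref{Prop:Front}, a component lies entirely on one side of any segment outside it, so the components follow one another from left to right.
A component ends at the $j$-th top endpoint exactly when $f$ maps this point to the $j$-th bottom endpoint.
Hence one scan finds the components, and bucket sort orders them by size.
This completes the proof of Theorem~\ref{Th:Main}.

\section{Conclusion}

Optimal distance labels for permutation graphs follow from one monotone map on the endpoints of the segments,
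together with the depths and preorder numbers in its forest.
The resulting size of $3\log n+8$ is within $\Oh(\log\log n)$ of the lower bound from~\cite{BG09},
and we do not know whether $3\log n-\Oh(1)$ bits are necessary.
Gawrychowski and Janczewski~\cite{GJ25} ask for the optimal size for circular permutation graphs.
Our argument does not settle this, since on a circle there is no rightmost endpoint at which to root the forest.

\end{document}
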